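\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{fact}[thm]{Fact}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\odd}{\mathrm{odd}}
\newcommand{\ev}{\mathrm{even}}
\newcommand{\var}{\mathrm{var}}

\begin{document}

\title{On Numerically Trivial Automorphisms of Hyperk\"ahler Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a compact hyperk\"ahler manifold of dimension $2n$. We prove that $\Aut(X)$ acts faithfully on $H^*(X,\Q)$ if $X$ has no odd integral cohomology, or more generally if its odd cohomology is small compared with its even cohomology. There is no restriction on the dimension or deformation type. In the first case we prove more: the \emph{variant cohomology} of a symplectic automorphism of prime order $p$ makes up at least the fraction $(p-1)/(2n+p-1)$ of $H^*(X,\Q)$. For arbitrary $X$, we reduce faithfulness to the expected positivity of Euler characteristics. The proof combines an exact formula for the variant Hodge numbers with Borel--Quillen localization.
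\end{abstract}

\maketitle

\section{Introduction}
Let $X$ be a compact hyperk\"ahler manifold of complex dimension $2n$: that is, a simply connected compact K\"ahler manifold for which $H^0(X,\Omega^2_X)$ is spanned by an everywhere nondegenerate form $\sigma$. An automorphism $g$ of $X$ is called:
\begin{itemize}
\item \emph{symplectic} if $g^*\sigma=\sigma$.
\item \emph{numerically trivial} if $g^*$ is the identity on $H^*(X,\Q)$.
\end{itemize}

\subsection{The Action on Cohomology}
We consider the question whether the representation
\[
\rho_X:\Aut(X)\longrightarrow GL\big(H^*(X,\Q)\big)
\]
is always injective (cf.\ \cite{Oguiso, JL}). For K3 surfaces this is part of the Torelli theorem. In higher dimensions $H^2$ alone does not suffice: if $A$ is an abelian surface, then translations by $A[n+1]$ act trivially on $H^2$ of the generalized Kummer variety $K_n(A)$, $n\geq 2$.

For $g$ of finite order, we borrow the terminology of \cite{HT} and call
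\[
H^*(X,\Q)_{\var}:=H^*(X,\Q)/H^*(X,\Q)^g
\]
the \emph{variant cohomology}. Write $h^{a,b}_{\var}$ for its Hodge numbers. Write $e(M)$ for the Euler characteristic of a compact manifold $M$, and $b_{\ev}(M,k)$, $b_{\odd}(M,k)$ for the sums of its even and odd Betti numbers over a field $k$.

\subsection{Main Theorem}
Set $\nu=\max(n-2,1)$.

\begin{thm}\label{main thm}
Let $g$ be a symplectic automorphism of $X$ of prime order $p$.
\begin{enumerate}
\item Letting $F$ range over the connected components of the fixed locus $X^g$, we have
\[
\sum_{a,b}(-1)^{a+b}\big(n-6(a-n)^2\big)\,h^{a,b}_{\var}
=\frac{p-1}{2}\sum_F e(F)\codim F .
\]
\item If $b_{\ev}(X,\Fp)>\nu\, b_{\odd}(X,\Fp)$, then $H^*(X,\Q)_{\var}\neq 0$.
\item If $b_{\odd}(X,\Fp)=0$, then
\[
\dim H^*(X,\Q)_{\var}\;\geq\;\frac{p-1}{n+\nu+p-1}\,\dim H^*(X,\Q).
\]
\end{enumerate}
In particular,
\begin{enumerate}
\item[(4)] $\rho_X$ is injective if the inequality in $(2)$ holds for every prime $p$. This is the case whenever $H^{\odd}(X,\Z)=0$.
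\item[(5)] $\rho_X$ is injective if $e(X)\neq 0$ and all compact hyperk\"ahler manifolds of dimension less than $2n$ have nonnegative Euler characteristic.
\end{enumerate}
\end{thm}

Injectivity of $\rho_X$ has been established for the known deformation types, one at a time and from explicit models: see \cite{Beauville2} for Hilbert schemes of K3 surfaces, \cite{Oguiso} for generalized Kummer varieties, and \cite{MW} for O'Grady's examples. The closest earlier result is that of Jiang and Liu \cite{JL}, who prove it for all $X$ of dimension four. Theorem \ref{main thm} applies in every dimension and uses no model or classification.

\begin{remark}
We do not settle the question for every $X$. Part (2) says nothing when $n$ is large and the odd and even cohomology have nearly the same size. Part (5) shows that the general case would follow from positivity of $e(X)=\int_X c_{2n}(X)$ for all compact hyperk\"ahler manifolds, which is one of the positivity questions for Chern numbers discussed in \cite{OSV}.
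\end{remark}

\begin{remark}
For a K3 surface, part (1) reads $h^{1,1}_{\var}=(p-1)\cdot\#X^g$. With the topological Lefschetz formula this gives Nikulin's count $\#X^g=24/(p+1)$ \cite{Nikulin}, and shows that the bound in part (3) is attained. For the involution induced on the Hilbert square by a symplectic involution of a K3 surface, $X^g$ consists of $28$ points and a K3 surface, and both sides of part (1) equal $80$.
\end{remark}

\subsection{Strategy of Proof}
The Hodge numbers of $X$ satisfy a linear relation, due to Libgober--Wood \cite{LW} and Salamon \cite{Salamon}, which comes from expanding the $\chi_y$-genus to second order at $y=-1$. Orbifold versions of this relation are used in dimension four in \cite{FM, JL}. In Section \ref{sec:interlude} we carry out the same expansion for the equivariant $\chi_y$-genus. The symplectic form removes the Chern classes of the normal bundles from the answer, and averaging over the powers of $g$ then removes the rotation angles. This gives part (1).

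If $g$ is numerically trivial, it follows that
\[
\sum_F e(F)=e(X)\qquad\text{and}\qquad \sum_F e(F)\codim F=0.
\]
When $e(X)>0$, these equations force some fixed components to have negative Euler characteristic, and hence to carry odd cohomology. We know almost nothing about the individual components. However, Borel--Quillen localization, applied in Section \ref{sec:localization} with coefficients in $\Z_{(p)}$, bounds their total odd cohomology in terms of the odd and the variant cohomology of $X$. Section \ref{sec:proof} compares the two estimates.

\section{Notation, Conventions, and Basics of Symplectic Automorphisms}

\subsection{Notation and Conventions}
Dimensions and codimensions of complex manifolds are complex. We write $H^{a,b}=H^b(X,\Omega^a_X)$. Characteristic classes are taken with complex coefficients.

Let $g$ be an automorphism of $X$ of finite order. Each connected component $F$ of $X^g$ is a compact K\"ahler submanifold, and the differential of $g$ decomposes the tangent bundle along $F$ into eigenbundles:
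\[
T_X|_F=T_F\oplus N,\qquad N=\bigoplus_{\lambda\neq1}N_\lambda .
\]
Let $m=\dim F$ and $c=\codim F$. We write $x_1,\dots,x_m$ for the Chern roots of $T_F$. We write $y_1,\dots,y_c$ for the Chern roots of the bundles $N_\lambda$, and $\lambda_j=\exp(\sqrt{-1}\,\theta_j)$ for the eigenvalue attached to $y_j$.

\subsection{Basics on Fixed Loci}
\begin{fact}[{\cite[Proposition~9.1]{Huybrechts}}]\label{finite}
The kernel of $\Aut(X)\rightarrow GL\big(H^2(X,\Z)\big)$ is finite.
\end{fact}
Since a holomorphic form is determined by its cohomology class, $\ker\rho_X$ is thus a finite group of symplectic automorphisms.

\begin{lemma}\label{fixed loci}
Let $g$ be symplectic of finite order and let $F$ be a component of $X^g$.
\begin{enumerate}
\item The form $\sigma|_F$ is nondegenerate. In particular, $m$ and $c$ are even and $c_1(F)=0$.
\item We have $N_{\lambda^{-1}}\cong N_\lambda^*$ for every $\lambda$.
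\item If $m\leq 2$ then $e(F)\geq0$.
\item If $e(F)<0$, then some compact hyperk\"ahler manifold of dimension at most $m$ has negative Euler characteristic.
\end{enumerate}
\end{lemma}
\begin{proof}
Because $\sigma$ is invariant, the eigenbundles for $\lambda$ and $\mu$ are $\sigma$-orthogonal unless $\lambda\mu=1$. Nondegeneracy gives (1) and (2). If $m\leq2$, then $F$ is a point, a K3 surface or a torus, giving (3).

By the Beauville--Bogomolov theorem \cite{Beauville1}, a finite \'etale cover of $F$ is a product of a complex torus, hyperk\"ahler manifolds, and simply connected manifolds without holomorphic $2$-forms. Factors of the last kind are excluded by (1). Since $e$ is multiplicative in products and finite covers, (4) follows.
\end{proof}

We use the holomorphic Lefschetz theorem in the following form.
\begin{fact}[{\cite[Theorem~4.6]{AS}}]\label{lefschetz}
For $g$ of finite order and an indeterminate $y$,
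\[
\sum_{a,b}(-1)^b\,y^a\tr\big(g^*|H^{a,b}\big)
=\sum_F\int_F\;\prod_{i=1}^m\frac{x_i(1+ye^{-x_i})}{1-e^{-x_i}}\;
\prod_{j=1}^c\frac{1+y\lambda_je^{-y_j}}{1-\lambda_je^{-y_j}} .
\]
\end{fact}
Setting $y=-1$ gives the topological Lefschetz formula
\begin{equation}\label{top lefschetz}
\sum_{a,b}(-1)^{a+b}\tr\big(g^*|H^{a,b}\big)=\sum_Fe(F)=e(X^g).
\end{equation}

\section{Equivariant Cohomology and Odd Classes on the Fixed Locus}\label{sec:localization}
In this section, $G=\langle g\rangle$ is a cyclic group of prime order $p$ acting smoothly on a closed manifold $M$. We write $\Lambda=\Z_{(p)}$.

\subsection{Cohomology of $G$-Modules}
Let $A$ be a finitely generated $\Lambda$-module with an action of $G$. Write $r(A)$ for its rank, $t(A)$ for the number of cyclic summands of its torsion submodule, and $v(A)$ for the codimension of $(A\otimes\Q)^G$ in $A\otimes\Q$. For $i>0$, the group $H^i(G,A)$ is an $\Fp$-vector space.

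\begin{lemma}\label{group cohomology}
For $i>0$ we have
\[
\dim_{\Fp}H^i(G,A)\leq
\begin{cases}
t(A)+r(A) & \text{if $i$ is even},\\
t(A)+v(A)/(p-1) & \text{if $i$ is odd}.
\end{cases}
\]
\end{lemma}
\begin{proof}
Put $\Sigma=1+g+\dots+g^{p-1}$. Then $H^i(G,A)$ is $A^G/\Sigma A$ for even $i>0$, and $\ker\Sigma/(g-1)A$ for odd $i$. In either case it is a subquotient of $A$. Since $\Lambda$ is a principal ideal domain, it is generated by $t(A)+r(A)$ elements. This proves the first bound. It also shows that $\dim H^i(G,A_{\mathrm{tors}})\leq t(A)$ for all $i>0$.

By the long exact sequence for $A_{\mathrm{tors}}\subseteq A$, it remains to prove the second bound when $A$ is torsion-free. In that case $B=\ker\Sigma$ is a torsion-free module over the discrete valuation ring $\Lambda[G]/(\Sigma)=\Z_{(p)}[\zeta_p]$, hence is free of rank $v(A)/(p-1)$. This ring has uniformizer $g-1$ and residue field $\Fp$. Thus $B/(g-1)B$ has dimension $v(A)/(p-1)$, and it surjects onto $B/(g-1)A$.
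\end{proof}

\subsection{Localization}
We recall the localization theorem of Borel and Quillen \cite{Borel, Quillen} in the case we need.

\begin{prop}\label{localization}
The restriction $H^k_G(M,\Lambda)\rightarrow H^k_G(M^G,\Lambda)$ is an isomorphism for $k>\dim_{\mathbb R}M$.
\end{prop}
\begin{proof}
Choose an equivariant triangulation in which $M^G$ is a subcomplex. Since $G$ acts freely on $M\smallsetminus M^G$, we have $H^k_G(M,M^G;\Lambda)=H^k(M/G,M^G;\Lambda)$. This vanishes for $k>\dim_{\mathbb R}M$.
\end{proof}

The following inequality of Smith--Floyd type is the consequence we use.

\begin{prop}\label{odd bound}
Let $v$ be the codimension of $H^*(M,\Q)^G$ in $H^*(M,\Q)$. Then
\[
b_{\odd}(M^G,\Q)\;\leq\; b_{\odd}(M,\Fp)+\frac{v}{p-1}.
\]
\end{prop}
\begin{proof}
Fix an odd integer $k>\dim_{\mathbb R}M$. We estimate the length $\ell$ of the $\Lambda$-module $H^k_G(M,\Lambda)$ in two ways.

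By Proposition \ref{localization}, this module is $H^k(BG\times M^G,\Lambda)$. By the K\"unneth theorem it contains
\[
\bigoplus_{j\ \odd}H^{k-j}(BG,\Lambda)\otimes H^j(M^G,\Lambda)
=\bigoplus_{j\ \odd}\Fp\otimes H^j(M^G,\Lambda).
\]
Hence $\ell\geq b_{\odd}(M^G,\Q)$.

Now put $A^j=H^j(M,\Lambda)$ and consider the spectral sequence
\[
H^i(G,A^j)\implies H^{i+j}_G(M,\Lambda).
\]
Whenever $A^j\neq0$, the integer $k-j$ is positive and has parity opposite to $j$. Lemma \ref{group cohomology} therefore gives
\[
\ell\;\leq\;\sum_j\dim H^{k-j}(G,A^j)\;\leq\;
\sum_jt(A^j)+\sum_{j\ \odd}r(A^j)+\sum_{j\ \ev}\frac{v(A^j)}{p-1}.
\]
By universal coefficients, $\dim H^j(M,\Fp)=r(A^j)+t(A^j)+t(A^{j+1})$. Since $t(A^0)=0$, the first two sums on the right add up to $b_{\odd}(M,\Fp)$. The third is at most $v/(p-1)$.
\end{proof}

\section{Interlude: The Equivariant $\chi_y$-Genus to Second Order}\label{sec:interlude}
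For an automorphism $g$ of $X$, define
\[
S(g)=\sum_{a,b}(-1)^{a+b}\big(6(a-n)^2-n\big)\tr\big(g^*|H^{a,b}\big).
\]

\begin{prop}\label{second order}
If $g$ is symplectic of finite order, then
\[
S(g)=\sum_Fe(F)\sum_{j=1}^{\codim F}\Big(1+\frac32\cot^2\frac{\theta_j}{2}\Big).
\]
In particular, $S(1)=0$.
\end{prop}
\noindent
The equation $S(1)=0$ is the relation of \cite{LW, Salamon}.

\begin{proof}
In Fact \ref{lefschetz}, substitute $y=-(1+\tau)/(1-\tau)$ and multiply by $(1-\tau)^{2n}$. Since
\[
(1-\tau)\,\frac{1+yz}{1-z}=1-\tau\,\frac{1+z}{1-z},
\]
we obtain an identity of polynomials in $\tau$:
\begin{equation}\label{tau identity}
\sum_{a,b}(-1)^{a+b}(1+\tau)^a(1-\tau)^{2n-a}\tr\big(g^*|H^{a,b}\big)
=\sum_F\int_F\mathsf T_F(\tau)\,\mathsf N_F(\tau).
\end{equation}
Here
\begin{align*}
\mathsf T_F(\tau)&=\prod_{i=1}^m\big(x_i-\tau\phi(x_i)\big), &
\phi(x)&=x\,\frac{1+e^{-x}}{1-e^{-x}}=2+\frac{x^2}{6}+O(x^4),\\
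\mathsf N_F(\tau)&=\prod_{j=1}^c\big(1-\tau\kappa_{\lambda_j}(y_j)\big), &
\kappa_\lambda(x)&=\frac{1+\lambda e^{-x}}{1-\lambda e^{-x}}.
\end{align*}
We compare the coefficients of $\tau^2$.

First consider $\mathsf N_F$. We have $\kappa_{\lambda^{-1}}(-x)=-\kappa_\lambda(x)$. By Lemma \ref{fixed loci}(2), replacing each pair $(\lambda_j,y_j)$ by $(\lambda_j^{-1},-y_j)$ does not change the class $\sum_j\kappa_{\lambda_j}(y_j)\in H^*(F,\C)$. This class therefore equals its negative and vanishes. Hence
\[
\mathsf N_F(\tau)=1-\frac{\tau^2}{2}\sum_j\kappa_{\lambda_j}(y_j)^2+O(\tau^3).
\]
The constant term of $\mathsf T_F$ is the top Chern class $c_m(F)$, and $\kappa_{\lambda_j}(0)^2=-\cot^2(\theta_j/2)$. Thus the quadratic term of $\mathsf N_F$ contributes
\[
\frac{e(F)}{2}\sum_j\cot^2\frac{\theta_j}{2}.
\]

Since $\mathsf N_F$ has no linear term, the only other contribution is the integral of the coefficient of $\tau^2$ in $\mathsf T_F$. This is zero if $m=0$. If $m\geq2$, the coefficient is $\sum_{i<k}\phi(x_i)\phi(x_k)\prod_{l\neq i,k}x_l$, and its part of degree $m$ is
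\[
\frac13\sum_{i<k}(x_i^2+x_k^2)\prod_{l\neq i,k}x_l
=\frac13\big(c_1(F)c_{m-1}(F)-m\,c_m(F)\big).
\]
As $c_1(F)=0$, the integral is $-m\,e(F)/3$ in both cases.

The coefficient of $\tau^2$ in $(1+\tau)^a(1-\tau)^{2n-a}$ is $2(a-n)^2-n$. So \eqref{tau identity} gives
\[
\sum_{a,b}(-1)^{a+b}\big(2(a-n)^2-n\big)\tr\big(g^*|H^{a,b}\big)
=\sum_Fe(F)\Big(-\frac m3+\frac12\sum_{j=1}^c\cot^2\frac{\theta_j}{2}\Big).
\]
Multiplying by $3$, adding $2n$ times \eqref{top lefschetz}, and using $2n-m=c$ yields the proposition.
\end{proof}

\begin{lemma}\label{cot sum}
For every prime $p$,
\[
\sum_{k=1}^{p-1}\Big(1+\frac32\cot^2\frac{\pi k}{p}\Big)=\frac{p(p-1)}2 .
\]
\end{lemma}
\begin{proof}
The numbers $\sqrt{-1}\cot(\pi k/p)$, $1\leq k\leq p-1$, are the roots of
\[
\tfrac12\big((w+1)^p-(w-1)^p\big)=p\,w^{p-1}+\tbinom p3w^{p-3}+\cdots.
\]
Their squares thus add up to $-2\binom p3/p$. Hence $\sum_k\cot^2(\pi k/p)=(p-1)(p-2)/3$, and the lemma follows.
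\end{proof}

\section{The Main Formula and the Proof of Theorem \ref{main thm}}\label{sec:proof}
Let $g$ be symplectic of prime order $p$.

\subsection{The Main Formula}
The automorphisms $g,g^2,\dots,g^{p-1}$ have the same fixed locus. For each normal eigenvalue $\lambda_j$, the powers $\lambda_j,\dots,\lambda_j^{p-1}$ run through the nontrivial $p$th roots of unity. Proposition \ref{second order} and Lemma \ref{cot sum} therefore give
\begin{equation}\label{average}
\frac1p\sum_{k=0}^{p-1}S(g^k)=\frac{p-1}{2}\sum_Fe(F)\codim F.
\end{equation}
The average of the traces of the $g^k$ on $H^{a,b}$ is $\dim H^{a,b}-h^{a,b}_{\var}$. So the left-hand side of \eqref{average} equals
\[
S(1)+\sum_{a,b}(-1)^{a+b}\big(n-6(a-n)^2\big)\,h^{a,b}_{\var}.
\]
Since $S(1)=0$, this is assertion (1) of the theorem.

\subsection{Proof of Theorem \ref{main thm}}
It remains to prove (2)--(5). Write $v=\dim H^*(X,\Q)_{\var}$.

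\begin{lemma}\label{lower bound}
We have
\[
\frac12\sum_Fe(F)\codim F\;\geq\; e(X^g)-(\nu-1)\Big(b_{\odd}(X,\Fp)+\frac v{p-1}\Big).
\]
\end{lemma}
\begin{proof}
Let $e_+$, respectively $e_-$, be the sum of $|e(F)|$ over the components with positive, respectively negative, Euler characteristic. Then $e(X^g)=e_+-e_-$.

Since $g\neq1$, Lemma \ref{fixed loci}(1) shows that every $F$ has $\frac12\codim F\geq1$. If $e(F)<0$, then $\dim F\geq4$ by Lemma \ref{fixed loci}(3), so $\frac12\codim F\leq n-2\leq\nu$. Hence
\[
\frac12\sum_Fe(F)\codim F\;\geq\; e_+-\nu e_-\;=\;e(X^g)-(\nu-1)e_- .
\]
Finally, $e_-\leq b_{\odd}(X^g,\Q)$, and Proposition \ref{odd bound} applies.
\end{proof}

Suppose that $v=0$. Then $e(X^g)=e(X)$ by \eqref{top lefschetz}, and $\sum_Fe(F)\codim F=0$ by assertion (1). Lemma \ref{lower bound} becomes
\[
0\;\geq\; e(X)-(\nu-1)\,b_{\odd}(X,\Fp)\;=\;b_{\ev}(X,\Fp)-\nu\,b_{\odd}(X,\Fp).
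\]
This proves assertion (2).

Next suppose that $b_{\odd}(X,\Fp)=0$, and put $\beta=\dim H^*(X,\Q)$. The odd rational cohomology of $X$ vanishes, so the left-hand side of assertion (1) is at most $nv$. The variant cohomology is a sum of copies of the rational representation $\Q(\zeta_p)$, on which $g$ has trace $-1$. Thus \eqref{top lefschetz} gives $e(X^g)=\beta-pv/(p-1)$. By assertion (1) and Lemma \ref{lower bound},
\[
nv\;\geq\;(p-1)\beta-pv-(\nu-1)v.
\]
This is assertion (3).

If $\rho_X$ is not injective, then by Fact \ref{finite} there is a symplectic automorphism $g$ of prime order with $v=0$. The first statement of (4) thus follows from (2). Suppose $H^{\odd}(X,\Z)=0$. Poincar\'e duality identifies the torsion subgroups of $H^j(X,\Z)$ and $H^{4n-j+1}(X,\Z)$, so $H^*(X,\Z)$ is torsion-free. Hence $b_{\odd}(X,\Fp)=0$ for every $p$, which gives the second statement of (4).

Finally, assume the hypotheses of (5), and suppose again that $g$ has prime order and $v=0$. By Lemma \ref{fixed loci}(4), every component of $X^g$ has $e(F)\geq0$. Since $\sum_Fe(F)\codim F=0$ and all codimensions are positive, every $e(F)$ vanishes. Then $e(X)=e(X^g)=0$, contrary to hypothesis. This proves (5).
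\hfill\qedsymbol

\end{document}
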